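\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\title{Automorphisms of free $\mathbb{Q}$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Aut}{\mathrm{Aut}}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{prop}{Proposition}

\begin{document}

\maketitle

\begin{abstract}
For every subring $A$ of $\mathbb{Q}$ we find generators of the automorphism
group of a free $A$-group of finite rank. If $1/2 \notin A$ then every
automorphism is tame, which extends Nielsen's Theorem. If $1/2 \in A$, in
particular for free $\mathbb{Q}$-groups, then wild automorphisms exist in every
rank $n \ge 2$, and the group is generated by tame automorphisms together with
three explicit families. We also show that in this case finitely many
additional generators do not suffice when $n \ge 3$.
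\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Groups with unique roots (also known as {\it $\mathcal{D}$-groups}, or
{\it $\mathbb{Q}$-groups}) were studied systematically by Baumslag \cite{B1,B2}.
They are a basic case of the exponential groups of Lyndon \cite{Ly} and of
Myasnikov and Remeslennikov \cite{MR}. Let $A$ be a subring of $\mathbb{Q}$. A
group is called an {\it $A$-group} if the map $g \mapsto g^p$ is bijective for
every prime $p$ invertible in $A$, so that $g^\alpha$ makes sense for all
$\alpha \in A$. These groups form a variety of algebras, and its free object on
a set $X$ is the {\it free $A$-group} $F(X)^A$. For $A = \mathbb{Z}$ this is the
ordinary free group $F(X)$.

A free $A$-group is built from $F(X)$ by adjoining roots one at a time, and
for finite $X$ the intermediate groups are hyperbolic (see \cite{KM1}). Several
classical results on free groups have been extended to this setting.
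Kharlampovich and Myasnikov proved that solvability of equations in a free
$\mathbb{Q}$-group is decidable \cite{KM2}, and Jaikin-Zapirain proved that
free $\mathbb{Q}$-groups are residually torsion-free nilpotent \cite{J}.

Another classical result is Nielsen's Theorem \cite{N}, by which $\Aut(F(X))$ is
generated by automorphisms changing one letter. The same question, the
{\it tame generators problem}, arises for the free objects of any variety. The
answer is positive for free Lie algebras \cite{C} and negative for polynomial
algebras in three variables in characteristic zero \cite{SU}. For a free
$A$-group the evident automorphisms are the inner ones and those of the form
$$x \mapsto u\, x^\alpha\, v,$$
where $x \in X$, the exponent $\alpha$ is a unit of $A$, the elements $u,v$ do
not involve $x$, and the other letters are fixed. Products of these
automorphisms are called {\it tame}, and all other automorphisms are called
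{\it wild}. As far as we know, for no $A \neq \mathbb{Z}$ and $|X| \ge 2$ has a
generating set of $\Aut(F(X)^A)$ been found, or the existence of wild
automorphisms been decided.

Here we solve the tame generators problem for all $A$ and all finite $X$. The
answer depends only on the prime $2$. If $1/2 \notin A$ then every automorphism
is tame (Theorem \ref{th:odd}). If $1/2 \in A$ then
$$x \mapsto x, \qquad y \mapsto (x y x^{-1} y^{-1})^{1/2}\, y$$
is a wild automorphism, and it stays wild after any number of letters is added
(Theorem \ref{th:wild}). In this case tame automorphisms and three explicit
families generate the whole group (Theorem \ref{th:gen}), while for $|X| \ge 3$
tame automorphisms and finitely many others do not (Theorem \ref{th:infinite}).

To find generators we place two bases in one hyperbolic group, which is obtained
from each of them by adjoining roots. We then use the JSJ decomposition to
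compare the different ways of removing a root. The comparison is a confluence
argument of the kind introduced by Newman \cite{New}. The prime $2$ is special
because a square root can be the core of a M\"obius band, and the wild
automorphism above comes from Dyck's two descriptions of the non-orientable
surface of genus three. Wildness is detected by Fox Jacobians \cite{Fox}. These
have long been used for this purpose in other varieties of groups (see, for
instance, \cite{BGLM}). Our invariant is the $2$-adic valuation of the Jacobian
determinant.

\section{Preliminaries}
\label{sec:prelim}

We fix a subring $A \subseteq \mathbb{Q}$ and denote by $\pi$ the set of primes
invertible in $A$. Every group homomorphism between $A$-groups commutes with
exponents from $A$. By a {\it hyperbolic group} we always mean a torsion-free
word-hyperbolic group. In such a group the centralizer of a non-trivial element
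is cyclic and malnormal, and roots are unique when they exist. A {\it cyclic
splitting} is a decomposition as a finite graph of groups with infinite cyclic
edge groups.

\subsection{Completions and root extensions}
\label{subs:completion}

The {\it $A$-completion} of a group $G$ is an $A$-group $G^A$ with a
homomorphism $G \to G^A$ through which every homomorphism from $G$ to an
$A$-group factors uniquely.

Let $H$ be a hyperbolic group, let $1 \neq u \in H$ be not a proper power, and
let $p \in \pi$. The group
\begin{equation}
\label{eq:root}
G = H \ast_{u = t^p} \langle t \rangle
\end{equation}
is hyperbolic (see \cite{BF,KM1}). We call $G$ a {\it root extension} of $H$, and
$H$ a {\it contraction} of $G$ {\it with root $t$}.

Conversely, suppose that a hyperbolic group $G$ has a decomposition
(\ref{eq:root}) with $p \in \pi$ and $u \neq 1$. Then $H$ is hyperbolic, since
vertex groups of cyclic splittings are quasiconvex (see \cite{Bow}). Also, $u$ is
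not a proper power in $H$, since its centralizer in $G$ is cyclic. So $H$ is a
contraction of $G$.

\begin{lemma} {\rm (cf. \cite{B1,MR,KM1})}
\label{le:completion}
Let $H$ be a hyperbolic group.
\begin{enumerate}
\item If $G$ is a root extension of $H$ then $H^A = G^A$.
\item $H^A$ is the union of a finite or infinite sequence of root extensions
$H = H_0 < H_1 < \cdots$. In particular, roots of all orders are unique in $H^A$.
\item If $1 \neq c \in H$ is not a proper power then its centralizer in $H^A$ is
$\{c^\alpha \mid \alpha \in A\}$.
\end{enumerate}
\end{lemma}
{\it Proof.} A homomorphism from $H$ to an $A$-group extends uniquely to $G$,
which gives (1). Choose the sequence so that for every $p \in \pi$ every element
of every $H_i$ eventually becomes a $p$-th power. The union is an $A$-group with
the required universal property, which gives (2). At each step the centralizer
of $c$ either stays the same or grows by an index from $\pi$, which gives (3).

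\hfill $\square$

Let $X$ be finite. An automorphism of $F(X)^A$ is {\it elementary} if it sends
some $x \in X$ to $u x^\alpha v$, where $\alpha$ is a unit of $A$ and
$u,v \in F(X - \{x\})^A$, and fixes the other letters. Thus tame automorphisms
are products of elementary and inner ones. By Nielsen's Theorem they include all
automorphisms of $F(X)$.

\subsection{Splitting theorems}
\label{subs:splitting}

We need three known results. A hyperbolic group has a {\it Grushko
decomposition} as a free product of one-ended groups and infinite cyclic groups.
The one-ended factors are unique up to conjugacy and order, and the number of
cyclic factors is unique.

\begin{theorem} [Automorphisms of free products (\cite{FR})]
\label{th:FR}
Fix a Grushko decomposition of $G$. Every automorphism of $G$ which restricts to
a conjugation on each one-ended factor is a product of inner automorphisms and
automorphisms of the following kinds:
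\begin{enumerate}
\item conjugation of one factor by an element of another factor,
\item multiplication of the generator of a cyclic factor by an element of another
factor,
\item inversion of the generator of a cyclic factor.
\end{enumerate}
\end{theorem}

\begin{theorem} [One-endedness (\cite{W,T})]
\label{th:oneended}
Let a hyperbolic group $G$ be a non-trivial amalgam or an HNN extension over an
infinite cyclic group. If each vertex group is freely indecomposable relative to
its incident edge groups then $G$ is one-ended.
\end{theorem}

\begin{theorem} [JSJ decomposition (\cite{S,Bow,GL})]
\label{th:JSJ}
A one-ended hyperbolic group $K$ has a cyclic splitting, possibly consisting of
one vertex, with the following properties.
\begin{enumerate}
\item Every edge joins a non-abelian vertex to a cyclic one. Stabilizers of the
cyclic vertices of the Bass-Serre tree are pairwise distinct maximal cyclic
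subgroups of $K$.
\item Edge groups are elliptic in every cyclic splitting of $K$.
\item Each non-abelian vertex group either is elliptic in every cyclic splitting
of $K$, or is the fundamental group of a compact hyperbolic surface whose
boundary components correspond to the incident edge groups.
\end{enumerate}
\end{theorem}

The surfaces in (3) are called the {\it surfaces of $K$}. By a {\it curve} we
mean a simple closed curve in such a surface $\Sigma$ which is neither
null-homotopic nor parallel to the boundary. An element represented by a curve
fixes only one vertex of the Bass-Serre tree, so its centralizer in $K$ lies in
$\pi_1\Sigma$. Hence a curve represents a proper power in $K$ only if it bounds
a M\"obius band. For the same reason, curves which represent conjugate elements
of $K$ lie in the same surface and are isotopic.

\begin{remark}
\label{re:curves}
Let $S$ be the Bass-Serre tree of any cyclic splitting of $K$. By the usual
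transversality argument, each surface of $K$ contains a finite family of disjoint
two-sided curves such that each curve fixes an edge of $S$ and each
complementary piece fixes a vertex of $S$.
\end{remark}

\subsection{Twists}
\label{subs:twists}

Let $\Delta$ be a cyclic splitting of a hyperbolic group $G$. A {\it twist} of
$\Delta$ is an automorphism of $G^A$ which acts on each vertex group as
conjugation by an element of $G^A$.

Take an edge $e$ with the group $\langle c \rangle$, and an element $z \in G^A$
commuting with $c$. Collapsing the other edges we get
$$G = V_1 \ast_{\langle c \rangle} V_2 \qquad {\rm or} \qquad
G = \langle V, s \mid s d s^{-1} = c \rangle.$$
In the first case fix $V_1$ and conjugate $V_2$ by $z$. In the second case fix
$V$ and send $s$ to $zs$. The resulting endomorphism of $G^A$ fixes $c$, so it
fixes $z$ by uniqueness of roots. Therefore the same construction with $z^{-1}$
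gives its inverse. We call it an {\it edge twist} about $e$. The next lemma is
standard for automorphisms of $G$ itself (see \cite{Lev}).

\begin{lemma}
\label{le:twists}
Every twist of $\Delta$ is a product of edge twists and an inner automorphism.
\end{lemma}
{\it Proof.} Let $\tau$ be a twist. For each vertex $v$ of the Bass-Serre tree
choose $g_v \in G^A$ such that $\tau(h) = g_v h g_v^{-1}$ for $h \in G_v$. This can
be done so that $g_{hv} = \tau(h) g_v h^{-1}$ for all $h \in G$. If $e$ is an
edge from $v$ to $w$ then $z_e = g_v^{-1} g_w$ centralizes $G_e$.

If $\tau'$ is another twist with the data $g'_v, z'_e$ then $\tau\tau'$ has the
data $\tau(g'_v) g_v$ and $z'_e z_e$. An edge twist has any prescribed value of
$z_e$ on one orbit of edges and the value $1$ on the others. So, after multiplying
$\tau$ by edge twists we can assume that all $z_e$ are trivial. Then $g_v$ does
not depend on $v$, and $\tau$ is inner.

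\hfill $\square$

\section{Contractions of hyperbolic groups}
\label{sec:contractions}

Two free subgroups of a hyperbolic group $G$ which are both obtained from $G$ by
contractions have the same completion, so they differ by an automorphism of a
free $A$-group. The following proposition shows that every automorphism arises
in this way.

\begin{prop}
\label{pr:between}
Let $H \le G \le H^A$, where $H$ and $G$ are hyperbolic, and suppose that the
inclusion $G \to H^A$ is the $A$-completion of $G$. Then $G$ is obtained from $H$
by finitely many root extensions.
\end{prop}
{\it Proof.} Since $G$ is finitely generated, it lies in a term $H_m$ of the
sequence from Lemma \ref{le:completion}. We use induction on $m$, the case
$m = 0$ being trivial. Let $H_m = H_{m-1} \ast_{u = t^p} \langle t \rangle$ and
$K = G \cap H_{m-1}$. The action of $G$ on the Bass-Serre tree gives a
decomposition of $G$ as a finite graph of groups with a base vertex carrying $K$.

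Two homomorphisms $G \to H^A$ which agree on $K$ are equal, because they extend
to endomorphisms of $H^A$ which agree on $H$. In particular, there is no
epimorphism $G \to \mathbb{Z}$ killing $K$, so the graph is a tree.

Let $e$ be an edge at the base vertex, and write $G = G' \ast_{G_e} Z$ with
$K \le G'$. If $G_e = 1$ then the retraction onto $G'$ must be the identity, so
$Z = 1$. Suppose $G_e = \langle c \rangle \neq 1$. The map which fixes $G'$ and
conjugates $Z$ by $c$ must be the identity, so $Z$ centralizes $c$. Hence $Z$
lies in the conjugate of $\langle t \rangle$ which fixes the other end of $e$,
and $|Z : G_e|$ is $1$ or $p$.

Removing the groups $Z$ one at a time, we obtain $K$ from $G$ by finitely many
contractions. In particular $K$ is hyperbolic and $K^A = G^A$, so the induction
hypothesis applies to $K$.

\hfill $\square$

A group can have contractions which are not related in any evident way.

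\begin{example}
{\rm Let $2 \in \pi$ and let
$G = \langle x,y,c \mid c^2 = x y x^{-1} y^{-1} \rangle$ be the fundamental group
of the closed non-orientable surface of genus three. It has the contraction
$\langle x,y \rangle$ with root $c$. In the generators $x$, $y' = cy$ and
$c' = x^{-1} c$ the relation becomes $c'^2 = x^{-1} y' x^{-1} y'^{-1}$. Hence
$\langle x, cy \rangle$ is another contraction, with root $c'$.}
\end{example}

In the rest of this section we describe all contractions of a given group.

\subsection{Essential contractions}
\label{subs:essential}

Consider a root extension (\ref{eq:root}). Write $H = K_1 \ast R$, where $K_1$ is
the smallest free factor containing $u$. Then
$$G = K \ast R, \qquad K = K_1 \ast_{u = t^p} \langle t \rangle.$$
If $K_1 = \langle u \rangle$ then $G = \langle t \rangle \ast R$ is isomorphic to
$H$, and we call the extension and the contraction {\it inessential}. Otherwise
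we call them {\it essential}. In the latter case $K$ is one-ended by Theorem
\ref{th:oneended}. Thus an essential contraction is obtained from a Grushko
decomposition of $G$ by replacing a one-ended factor with its contraction, and
every such replacement gives an essential contraction. In particular, free
groups have no essential contractions.

A {\it chain} of length $k$ for $G$ is a sequence of essential root extensions
$$F = G_0 < G_1 < \cdots < G_k = G,$$
where $F$ is a finitely generated free group. Denote by $\ell(G)$ the least
length of a chain for $G$, and set $\ell(G) = \infty$ if there is none. Since
inessential extensions preserve the isomorphism type, $\ell(G)$ is finite for
every group obtained from such an $F$ by finitely many root extensions.

\begin{lemma}
\label{le:additive}
$\ell(G' \ast G'') = \ell(G') + \ell(G'')$.
\end{lemma}
{\it Proof.} Chains for the factors combine into a chain for the free product.
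So it is enough to show that if $G$ has a chain of length $k$, then its one-ended
Grushko factors have chains whose lengths add up to $k$. This is clear for
$k = 0$. For $k > 0$ write $G_{k-1} = K_1 \ast R$ and $G = K \ast R$ as above, and
apply the induction hypothesis to $G_{k-1}$. The chains for the one-ended factors
of $K_1$ combine into a chain for $K_1$, and one more step gives a chain for $K$.

\hfill $\square$

\subsection{Contractions of one-ended groups}
\label{subs:oneended}

Let $K$ be the fundamental group of a cyclic splitting $\Delta$. Suppose that
$\Delta$ has a vertex with the group $\langle t \rangle$ such that all incident
edge groups lie in $\langle t^p \rangle$, where $p \in \pi$. Replace this vertex
group by $\langle t^p \rangle$. Denote the new graph of groups by $\Delta(t,p)$,
and its fundamental group, based at this vertex, by $K(t,p)$. Comparing
presentations we get
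$$K = K(t,p) \ast_{\langle t^p \rangle} \langle t \rangle,$$
so $K(t,p)$ is a contraction of $K$. Every twist of $\Delta$ is also a twist of
$\Delta(t,p)$.

Let $K$ be one-ended and let $\lambda$ be a one-sided curve in a surface of $K$.
Cutting the surface along $\lambda$ refines the JSJ decomposition. The refinement
has a new vertex of valence one with the group $\langle \lambda \rangle$, and the
incident edge group is $\langle \lambda^2 \rangle$. If $2 \in \pi$ then we write
$K_\lambda = K(\lambda,2)$.

\begin{prop}
\label{pr:contraction}
Let $K_1$ be a contraction of a one-ended hyperbolic group $K$, with root $t$ and
prime $p$. Then, after a conjugation, one of the following holds.
\begin{enumerate}
\item $\langle t \rangle$ is a vertex group of the JSJ decomposition, the incident
edge groups lie in $\langle t^p \rangle$, and $K_1 = \tau(K(t,p))$, where
$\tau \in \Aut(K)$ is a twist of the JSJ decomposition.
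\item $p = 2$, the element $t$ is represented by a one-sided curve $\lambda$, and
$K_1 = K_\lambda$.
\end{enumerate}
\end{prop}
{\it Proof.} Let $S$ be the Bass-Serre tree of
$K = K_1 \ast_{\langle t^p \rangle} \langle t \rangle$, and let $o$ and $o_t$ be
its vertices with the stabilizers $K_1$ and $\langle t \rangle$. The subgroup
$\langle t \rangle$ is maximal cyclic in $K$. Since $\langle t^p \rangle$ is
malnormal in $K_1$, a non-trivial subgroup of $\langle t \rangle$ fixes no
vertices other than $o_t$ and its $p$ neighbours.

Each curve given by Remark \ref{re:curves} is conjugate into
$\langle t^p \rangle$. Hence it bounds a M\"obius band whose core $\lambda$ is
conjugate to $t^{\pm 1}$, and $p = 2$. Up to isotopy there is at most one such
curve. Let $\Delta$ be the JSJ decomposition, refined along $\lambda$ if this
curve exists, and let $T$ be its Bass-Serre tree. All vertex groups of $\Delta$
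are elliptic in $S$. Each of them is non-abelian or maximal cyclic, so it fixes
exactly one vertex of $S$. This defines an equivariant map $f$ from the vertices
of $T$ to the vertices of $S$, which sends non-abelian vertices to the orbit of
$o$.

If the stabilizer of a cyclic vertex of $T$ is not conjugate to
$\langle t \rangle$, then the incident edge groups fix no edge of $S$, so $f$
identifies this vertex with all its neighbours. Since $f$ is not constant, some
vertex $v$ of $T$ has the stabilizer $\langle t \rangle$. By the first paragraph,
$f$ sends the neighbours of $v$ to neighbours of $o_t$, and the edge groups at
$v$ lie in $\langle t^p \rangle$.

The identification of $K$ with the fundamental group of $\Delta$ selects one edge
in each $\langle t \rangle$-orbit of edges at $v$. Changing the identification by
an edge twist by $t^j$ replaces one selected edge with its translate by $t^j$. As
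$t$ permutes the neighbours of $o_t$ transitively, we can arrange that $f$ sends
the other ends of all selected edges to $o$.

Now let $g \in K(t,p)$. Then $v$ and $gv$ are joined by a path in $T$ which, at
each vertex $hv$ it meets, uses only edges of the form $h t^{pj} e$ with $e$
selected. Here $h$ is an initial segment of a word in $\Delta(t,p)$ representing
$g$. Between two consecutive vertices $hv$ and $h'v$ on this path the map $f$ is
constant, so $ho = h'o$. It follows that $go = o$. Thus $K(t,p) \le K_1$. Since
$K(t,p)$ contains $t^p$ and generates $K$ together with $t$, normal forms in the
amalgam give $K(t,p) = K_1$.

Finally, if $v$ is the vertex of $\lambda$ then there is only one orbit of edges
at $v$, and the twist used above is inner.

\hfill $\square$

\section{Nielsen's Theorem}
\label{sec:nielsen}

In this section we find generators of $\Aut(F(X)^A)$ for every finite set $X$.

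\subsection{Square root automorphisms}
\label{subs:square}

Suppose $1/2 \in A$. Consider the following endomorphisms of $F(X)^A$, each of
which fixes a subset $Y \subset X$ pointwise.
\begin{enumerate}
\item[(W1)] For $X = Y \sqcup Z$, $a \in F(Y)^A$ and $b \in F(Z)^A$,
$$z \mapsto c z c^{-1} \quad (z \in Z), \qquad {\rm where}\ c = (ab)^{1/2}.$$
\item[(W2)] For $X = Y \sqcup \{s\}$ and $a, b_0 \in F(Y)^A$,
$$s \mapsto c s, \qquad {\rm where}\ c = (a\, s b_0 s^{-1})^{1/2}.$$
\item[(W3)] For $X = Y \sqcup \{s\}$, $w \in F(Y)^A$ and $\alpha \in A$,
$$s \mapsto s \gamma^\alpha, \qquad {\rm where}\ \gamma = s\, (s^{-2} w)^{1/2}.$$
\end{enumerate}

\begin{lemma}
\label{le:square}
The maps {\rm (W1)--(W3)} are automorphisms.
\end{lemma}
{\it Proof.} Let $\phi$ be (W1) or (W2), and in the second case put
$b = s b_0 s^{-1}$. Put $r = (a^{-1} b)^{1/2}$ and $d = ar$. Let $\psi$ fix $Y$ and
send $z$ to $d^{-1} z d$ in the first case, and $s$ to $d^{-1} s$ in the second.
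From $b = a^{-1} c^2 = a r^2$ we get
$$\phi(a^{-1} b) = a^{-1} c b c^{-1} = (a^{-1} c)^2, \qquad
\psi(ab) = a d^{-1} b d = d^2.$$
Hence $\phi(d) = c$ and $\psi(c) = d$, so $\phi$ and $\psi$ are mutually inverse.

Let $\phi_\alpha$ be (W3) and put $r = (s^{-2} w)^{1/2}$. The elements
$s' = s \gamma^\alpha$ and $r' = \gamma^{-\alpha} r$ satisfy $s' r' = \gamma$ and
$s'^2 r'^2 = s \gamma r = w$. Hence $\phi_\alpha(r) = r'$ and
$\phi_\alpha(\gamma) = \gamma$, so $\phi_{-\alpha}$ is inverse to $\phi_\alpha$.

\hfill $\square$

Let $\Gamma(X) \le \Aut(F(X)^A)$ be the subgroup generated by tame automorphisms
and, if $1/2 \in A$, by all automorphisms (W1)--(W3).

A {\it basis} of a free $A$-group $B$ is the image of $X$ under an isomorphism
$\beta : F(X)^A \to B$. Bases given by $\beta$ and $\beta'$ are {\it equivalent}
if $\beta^{-1} \beta' \in \Gamma(X)$. The group $\Aut(B)$ acts on the equivalence
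classes. An automorphism fixes the class of a basis $X'$ if and only if it belongs
to $\Gamma(X')$.

\begin{remark}
\label{re:stable}
If $X \subseteq X'$ then every element of $\Gamma(X)$, extended by the identity on
$X' - X$, belongs to $\Gamma(X')$.
\end{remark}

Indeed, conjugation of $X$ by $g \in F(X)^A$ extends to the product of an inner
automorphism and the conjugation of $X' - X$ by $g^{-1}$. The other generators
keep their form.

\subsection{Classes of chains}
\label{subs:classes}

Let $F = G_0 < \cdots < G_k = G$ be a chain. Free bases of $F$ are pairwise
equivalent bases of $G^A$, and we call their class the {\it class of the chain}.
We prove the following two statements by induction on $k \ge 0$.
\begin{enumerate}
\item[($P_k$)] If $H$ is a contraction of $G$, then for every chain for $G$ of
length at most $k$ there is a chain for $H$ of length at most $k$ with the same
class.
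\end{enumerate}
Suppose that $(P_k)$ holds, at least for essential contractions, and that
$\ell(G) \le k$. Take a shortest chain for $G$ and apply $(P_k)$ along the steps
of any other chain. At the end we reach a free group, which has only the chain of
length $0$. Hence all chains for $G$ have the same class, which we denote by
$[G]$. In this notation $(P_k)$ says that $\ell(H) \le k$ and $[H] = [G]$. By Lemma
\ref{le:additive}, the class of a free product is represented by the union of
bases representing the classes of its factors.
\begin{enumerate}
\item[($Q_k$)] If $\ell(G) \le k$ then every twist of every cyclic splitting of
$G$ fixes $[G]$.
\end{enumerate}

\begin{lemma}
\label{le:curves}
Assume $(P_k)$ and $2 \in \pi$. Let $K$ be a one-ended hyperbolic group and let
$\lambda, \mu$ be one-sided curves in the same surface $\Sigma$ of $K$. If
$\ell(K_\lambda) \le k$ then $\ell(K_\mu) \le k$ and $[K_\mu] = [K_\lambda]$.
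\end{lemma}
{\it Proof.} We use induction on the number $m$ of points of transverse
intersection of $\lambda$ and $\mu$. We can assume that the curves are not
isotopic.

Let $m = 0$. Cutting $\Sigma$ along both curves we get a common contraction $K_2$
of $K_\lambda$ and $K_\mu$. The fundamental group of the cut surface has a free
basis containing representatives of all boundary components except $\mu^2$. Since
nothing is attached along $\lambda^2$, this element generates a free factor of
$K_2$. So $K_\mu$ is an inessential extension of $K_2$. By $(P_k)$ we have
$\ell(K_\mu) = \ell(K_2) \le k$ and $[K_\mu] = [K_2] = [K_\lambda]$.

Let $m = 1$. A regular neighbourhood $N$ of $\lambda \cup \mu$ is a projective
plane with two holes. Its fundamental group is free on $\lambda, \mu$, and its
boundary components are $a = \lambda \mu^{-1}$ and $b = \mu \lambda$. Neither of
them bounds a disc, because the curves are not isotopic. We have
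$$ab = \lambda^2, \qquad a^{-1} (\lambda b \lambda^{-1}) = \mu^2.$$
So the free groups $\langle a, b \rangle$ and
$\langle a, \lambda b \lambda^{-1} \rangle$ are contractions of $\pi_1 N$ with
roots $\lambda$ and $\mu$. Split $K$ along the boundary of $N$ and replace
$\pi_1 N$ by these subgroups. By Proposition \ref{pr:contraction}, we obtain
$K_\lambda$ and $K_\mu$ up to conjugacy. There are two possibilities.
\begin{enumerate}
\item[(a)] The splitting has two other vertex groups $U \ni a$ and $V \ni b$. Then
$$K_\lambda = U \ast V, \qquad K_\mu = U \ast \lambda V \lambda^{-1}.$$
\item[(b)] It has one other vertex group $U$ and a stable letter $s$, where
$a \in U$ and $b = s b_0 s^{-1}$ with $b_0 \in U$. Then
$$K_\lambda = U \ast \langle s \rangle, \qquad
K_\mu = U \ast \langle \lambda s \rangle.$$
\end{enumerate}
Represent $[K_\lambda]$ by the union of bases coming from chains for the two free
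factors. Since $\lambda = (ab)^{1/2}$, an automorphism of the form (W1) or (W2) in
this basis maps $K_\lambda$ onto $K_\mu$. This gives both assertions.

Let $m \ge 2$. We use a standard surgery (cf. \cite{Lic}). Take an arc of $\mu$
which meets $\lambda$ exactly at its two ends. Together with either of the two
arcs of $\lambda$ between these ends it forms a simple closed curve. The sum of
these two curves in $H_1(\Sigma;\mathbb{Z}/2)$ is the class of $\lambda$, so one
of them is one-sided. After a small perturbation it meets $\lambda$ at most once
and $\mu$ at most $m-1$ times. It remains to apply the induction hypothesis twice.

\hfill $\square$

\begin{lemma}
\label{le:P}
If $(P_j)$ and $(Q_j)$ hold for all $j < k$ then $(P_k)$ holds.
\end{lemma}
{\it Proof.} Fix a chain for $G$ of length at most $k$.

{\it Essential contractions.} Let $H$ be essential. Then $G$ is not free. Let $G'$
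be the term preceding $G$ in the chain, so that $\ell(G') \le k-1$ and the class
of the chain is $[G']$.

It is enough to find a common contraction $G''$ of $G'$ and $H$. Indeed, by
$(P_{k-1})$ we then have $\ell(G'') \le k-1$ and $[G''] = [G']$. If $G'' < H$ is
essential then a shortest chain for $G''$ extends to the required chain for $H$.
If it is inessential then $\ell(H) \le k-1$, and $[H] = [G'']$ by $(P_{k-1})$. In
looking for $G''$ we may replace $G'$ by its image under any automorphism of $G$
which fixes $[G']$.

Each of $G'$ and $H$ is obtained by contracting a one-ended factor in some Grushko
decomposition of $G$. There is an automorphism $\phi$ of $G$ which carries the
first decomposition to the second and restricts to a conjugation on each one-ended
factor. The class $[G']$ is represented by a union of bases of the completions of
the factors in the first decomposition. All automorphisms listed in Theorem
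\ref{th:FR} are tame in this basis, so $\phi$ fixes $[G']$. Hence we can assume
that the two decompositions coincide.

If $G'$ and $H$ contract different factors then contracting both gives $G''$. So
let
$$G = K \ast R, \qquad G' = K_1 \ast R, \qquad H = K_2 \ast R,$$
where $K$ is one-ended and $K_i$ is its contraction with root $t_i$ and prime
$p_i$. By Remark \ref{re:stable} it is enough to work inside $K$. If $t_1$ and
$t_2$ are one-sided curves in the same surface, then Lemma \ref{le:curves} gives
$\ell(H) \le k-1$ and $[H] = [G']$, as required.

Otherwise, by Proposition \ref{pr:contraction}, there is a splitting $\Delta$ of
$K$, obtained by refining the JSJ decomposition along at most two one-sided curves,
such that $K_i = \tau_i(K(t_i,p_i))$. Here $\tau_i \in \Aut(K)$ are twists of
$\Delta$, and we have replaced $t_i$ by conjugates. The automorphism
$\tau_2 \tau_1^{-1}$ is a twist of the splitting of $K_1$ given by
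$\Delta(t_1,p_1)$, so it fixes $[K_1]$ by $(Q_{k-1})$. Hence we can assume
$\tau_1 = \tau_2$. If the two vertices and the two primes coincide then $G' = H$.
If not, both replacements of vertex groups can be made at once, which gives $G''$.
When the vertices coincide and the primes differ, this uses the fact that the
incident edge groups lie in $\langle t_1^{p_1 p_2} \rangle$.

{\it Inessential contractions.} By the case already proved, $[G]$ is well defined
whenever $\ell(G) \le k$. Let $G = \langle t \rangle \ast R$ and
$H = \langle t^p \rangle \ast R$. Then $\ell(H) = \ell(R) = \ell(G) \le k$. If a
basis $Y$ represents $[R]$, then $[G]$ and $[H]$ are represented by
$Y \cup \{t\}$ and $Y \cup \{t^p\}$. These bases differ by an elementary
automorphism.

\hfill $\square$

\begin{lemma}
\label{le:Q}
If $(P_j)$ holds for all $j \le k$ and $(Q_j)$ holds for all $j < k$ then $(Q_k)$
holds.
\end{lemma}
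{\it Proof.} First let $G$ be one-ended. By Theorem \ref{th:JSJ} and Remark
\ref{re:curves}, a twist of any cyclic splitting is a twist of the JSJ
decomposition refined along a family of two-sided curves. By Lemma \ref{le:twists}
it is enough to consider an edge twist $\tau$ about an edge of the JSJ
decomposition, or about a two-sided curve $\gamma$ in a surface $\Sigma$.

Since $G$ is not free, it has a contraction with $\ell \le k-1$. By Proposition
\ref{pr:contraction} we can take it in the form $G(t,p)$. Suppose that the vertex
of $t$ and the edge of $\tau$ occur in one refinement $\Delta$ of the JSJ
decomposition. Then $\tau$ is a twist of $\Delta(t,p)$, so by $(Q_{k-1})$ it fixes
$[G(t,p)] = [G]$.

Such a refinement exists unless $\tau$ is a twist about $\gamma$ and $t$ is a
one-sided curve in $\Sigma$. In that case $2 \in \pi$, and by Lemma
\ref{le:curves} we can replace $t$ with any other one-sided curve in $\Sigma$. So
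we are done if some one-sided curve is disjoint from $\gamma$.

It remains to consider the case when $\Sigma$ is non-orientable and
$\Sigma - \gamma$ is orientable. Then $\gamma$ is non-separating, and a curve $s$
which crosses it once is one-sided. A regular neighbourhood of $s \cup \gamma$ is
a Klein bottle with one hole. Its boundary is $w = s \gamma s^{-1} \gamma$, which
does not bound a disc because $\Sigma$ is hyperbolic. Thus
$G = U \ast_{\langle w \rangle} \langle s, \gamma \rangle$ for some $U$. For
$r = s^{-1} \gamma$ we have $w = s^2 r^2$, so $U \ast \langle s \rangle$ is a
contraction of $G$ with root $r$, and $\gamma = s (s^{-2} w)^{1/2}$. By Lemma
\ref{le:completion}(3), up to an inner automorphism $\tau$ fixes $U$ and sends $s$
to $s \gamma^\alpha$ with $\alpha \in A$. This is an automorphism (W3) in a basis
representing $[U \ast \langle s \rangle] = [G]$.

\smallskip

Now let $G$ be arbitrary. By Lemma \ref{le:twists} it is enough to consider an
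edge twist $\tau$ by an element $z$, in the notation of Subsection
\ref{subs:twists}. Take Grushko decompositions of the vertex groups relative to
the edge groups. In the HNN case we may replace $d$ by a conjugate in $V$ and
change $s$ accordingly. This leaves three possibilities, in which the groups $W_i$
are freely indecomposable relative to the edge groups they contain.
\begin{enumerate}
\item[(a)] $V_i = W_i \ast R_i$ with $c \in W_i$. Then $G = W \ast R_1 \ast R_2$,
where $W = W_1 \ast_{\langle c \rangle} W_2$.
\item[(b)] $V = W_1 \ast R$ with $c,d \in W_1$. Then $G = W \ast R$, where
$W = \langle W_1, s \mid s d s^{-1} = c \rangle$.
\item[(c)] $V = W_1 \ast W_2 \ast R$ with $c \in W_1$ and $d \in W_2$. Then
$G = W \ast \langle s \rangle \ast R$, where
$W = W_1 \ast_{\langle c \rangle} s W_2 s^{-1}$.
\end{enumerate}
In each case $z \in W^A$, and $\tau$ restricts to a twist $\tau_W$ of the
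indicated splitting of $W$. If this splitting is a trivial amalgam then $\tau_W$
is inner. Otherwise $W$ is one-ended by Theorem \ref{th:oneended}, and
$\ell(W) \le k$. Either way $\tau_W$ fixes $[W]$.

On the remaining free factors $\tau$ conjugates $R_2$ by $z$ in case (a), sends
$s$ to $zs$ in case (c), and is the identity otherwise. In a basis which is a union
of bases for the free factors, these changes are products of elementary
automorphisms. By Remark \ref{re:stable}, $\tau$ fixes $[G]$.

\hfill $\square$

\subsection{Generators}
\label{subs:generators}

\begin{prop}
\label{pr:main}
$\Aut(F(X)^A) = \Gamma(X)$.
\end{prop}
{\it Proof.} By Lemmas \ref{le:P} and \ref{le:Q}, the statement $(P_k)$ holds for
all $k$. Let $F = F(X)$ and $\phi \in \Aut(F^A)$. By Lemma \ref{le:completion}
there is a subgroup $G \le F^A$ which contains $F$ and is obtained from $\phi(F)$
by finitely many root extensions. We have $G^A = F^A$ and $\ell(G) < \infty$. By
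Proposition \ref{pr:between}, $G$ is also obtained from $F$ by finitely many root
extensions. Applying $(P_k)$ along both sequences we get
$[F] = [G] = [\phi(F)]$, that is, $\phi \in \Gamma(X)$.

\hfill $\square$

By the definition of $\Gamma(X)$ this proves the next two theorems.

\begin{theorem}
\label{th:odd}
Let $A$ be a subring of $\mathbb{Q}$ with $1/2 \notin A$. Then every automorphism
of a free $A$-group of finite rank is tame.
\end{theorem}

\begin{theorem}
\label{th:gen}
Let $A$ be a subring of $\mathbb{Q}$ with $1/2 \in A$. Then the automorphism group
of a free $A$-group of finite rank is generated by elementary automorphisms, inner
automorphisms, and the automorphisms {\rm (W1)--(W3)}.
\end{theorem}

\begin{cor}
\label{cor:rank2}
The group $\Aut(F(x,y)^{\mathbb{Q}})$ is generated by tame automorphisms and the
automorphisms
$$x \mapsto x, \qquad y \mapsto (x\, y x^\beta y^{-1})^{1/2}\, y
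\qquad (\beta \in \mathbb{Q}).$$
\end{cor}
{\it Proof.} We can take $Y = \{x\}$. If one of the parameters $a, b, b_0, w$ is
trivial then the corresponding automorphism is elementary. Suppose that they are
non-trivial. For (W1), in the notation of Lemma \ref{le:square}, the pairs $(a,b)$,
$(a,r)$ and $(a,a^{-1}c)$ are images of $(x,y)$ under tame automorphisms. Since
(W1) sends the second pair to the third, it is tame. For (W3) the pairs $(w,s)$,
$(r,s)$ and $(\gamma,s)$ are such images, and (W3) is elementary in the last one.
Finally, conjugating (W2) by an automorphism $x \mapsto x^\alpha$ we can assume
$a = x$.

\hfill $\square$

\section{Wild automorphisms}
\label{sec:wild}

Let $1/2 \in A$ and $X = \{x_1, \ldots, x_n\}$ with $n \ge 2$, and write
$F = F(X)$. For $i \ge 1$ let $N_i$ be the localization of the free nilpotent group
$F/\gamma_{i+1}(F)$ obtained by inverting the primes from $\pi$. It is a
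torsion-free nilpotent group containing $F/\gamma_{i+1}(F)$, and it is free on $X$
among nilpotent $A$-groups of class at most $i$ (see \cite{B1,HMR}). So there is a
natural map $g \mapsto \bar g$ from $F^A$ to $N_i$, and every $\phi \in \Aut(F^A)$
induces an automorphism $\bar\phi$ of $N_i$.

The ring $\mathbb{Z}[N_i]$ is an Ore domain. Let $D_i$ be its division ring of
fractions. For $0 \neq f \in \mathbb{Z}[N_i]$ let $\nu(f)$ be the largest $m$ such
that $2^m$ divides $f$. The group $N_i$ is orderable, so $\mathbb{F}_2[N_i]$ is a
domain and $\nu$ extends to a homomorphism $D_i^\times \to \mathbb{Z}$. This
homomorphism is invariant under $\Aut(N_i)$. For $g,h \in N_i$ we have
\begin{equation}
\label{eq:nu}
\nu(g + h) = \left\{ \begin{array}{ll}
1, & \mbox{if $g = h$,} \\
0, & \mbox{if $g \neq h$.}
\end{array} \right.
\end{equation}

The semidirect product $D_i^n \rtimes N_i$ is an $A$-group. Indeed,
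$$(d,g)^p = \bigl((1 + g + \cdots + g^{p-1}) d,\ g^p\bigr),$$
and the coefficient of $d$ is invertible in $D_i$. Hence there is a homomorphism
$$F^A \to D_i^n \rtimes N_i, \qquad
g \mapsto \bigl((\partial_1 g, \ldots, \partial_n g),\ \bar g\bigr),$$
with $\partial_k x_j = \delta_{jk}$. The maps $\partial_k$ extend the Fox
derivatives, and $\partial_k$ vanishes on $F(X - \{x_k\})^A$. The usual formulas
\begin{equation}
\label{eq:fox}
\sum_j \partial_j g\, (\bar x_j - 1) = \bar g - 1, \qquad
\partial_k \phi(g) = \sum_j \bar\phi(\partial_j g)\, \partial_k \phi(x_j)
\end{equation}
remain valid, because in each of them the two sides define homomorphisms from
$F^A$ to the $A$-group $D_i \rtimes N_i$ which agree on $X$.

Let $J(\phi)$ be the matrix with the entry $\partial_k \phi(x_j)$ in row $j$ and
column $k$. By (\ref{eq:fox}) we have
$J(\phi\psi) = \bar\phi(J(\psi))\, J(\phi)$. So $J(\phi)$ is invertible, and
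$$\kappa_i(\phi) = \nu(\det J(\phi))$$
defines a homomorphism $\kappa_i : \Aut(F^A) \to \mathbb{Z}$. Here $\det$ is the
Dieudonn\'e determinant.

\begin{lemma}
\label{le:kappatame}
Every $\kappa_i$ vanishes on tame automorphisms.
\end{lemma}
{\it Proof.} For an elementary automorphism $x \mapsto u x^\alpha v$ the matrix
$J$ differs from the identity in one row. The diagonal entry of this row is
$\bar u\, (\bar x^\alpha - 1)(\bar x - 1)^{-1}$, and $\nu$ vanishes on it.

For conjugation by $g$ we have
$$\partial_k (g x_j g^{-1}) =
\bar g \bigl(\delta_{jk} + (1 - \bar x_j)\, \bar g^{-1} \partial_k g \bigr).$$
Thus $J = \bar g (I + \xi \eta)$, where $\xi$ is the column with the entries
$(1 - \bar x_j) \bar g^{-1}$ and $\eta$ is the row with the entries
$\partial_k g$. The determinant of $I + \xi\eta$ is represented by $1 + \eta\xi$,
which equals $\bar g^{-1}$ by (\ref{eq:fox}). It remains to note that $\nu$
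vanishes on $N_i$.

\hfill $\square$

Put $s = x_n$ and $a_1 = x_1$. If $n \ge 3$ then for each $j \ge 2$ choose also an
element $a_j \in F(x_1,x_2)$ which lies in $\gamma_j(F) - \gamma_{j+1}(F)$. Let
$\phi_j$ be the automorphism (W2) given by
$$s \mapsto (a_j\, s\, a_j^{-1} s^{-1})^{1/2}\, s.$$

\begin{lemma}
\label{le:kappawild}
$\kappa_j(\phi_j) = -1$, and $\kappa_i(\phi_j) = 0$ for $i \neq j$.
\end{lemma}
{\it Proof.} Write $a = a_j$ and $c = (a s a^{-1} s^{-1})^{1/2}$. Differentiating
$c^2$ we get $(1 + \bar c)\, \partial_n c = \bar a - \bar c^2$. Hence
$\det J(\phi_j)$ is represented by
$$\partial_n (cs) = \partial_n c + \bar c = (1 + \bar c)^{-1} (\bar a + \bar c).$$
The commutator $c^2$ lies in $\gamma_{j+1}(F) - \gamma_{j+2}(F)$, so $\bar c = 1$
if and only if $i \le j$. Next, $\bar a = \bar c$ holds if and only if
$\bar a^2 = \bar c^2$, that is, $\bar a = \bar s\, \bar a^{-1} \bar s^{-1}$. In a
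torsion-free nilpotent group this means $\bar a = 1$, that is, $i < j$. Now the
statement follows from (\ref{eq:nu}).

\hfill $\square$

Lemmas \ref{le:kappatame} and \ref{le:kappawild} with $i = j = 1$ give the
following result.

\begin{theorem}
\label{th:wild}
Let $1/2 \in A$. For every $n \ge 2$ the automorphism of $F(x_1,\ldots,x_n)^A$
which fixes $x_1, \ldots, x_{n-1}$ and sends $x_n$ to
$(x_1 x_n x_1^{-1} x_n^{-1})^{1/2}\, x_n$ is wild. Moreover, none of its non-zero
powers lies in the normal closure of the group of tame automorphisms.
\end{theorem}

\begin{theorem}
\label{th:infinite}
Let $1/2 \in A$ and $n \ge 3$. Then $\Aut(F(x_1,\ldots,x_n)^A)$ is not generated,
even as a normal subgroup, by tame automorphisms together with finitely many other
automorphisms.
\end{theorem}
{\it Proof.} Otherwise, by Lemma \ref{le:kappatame}, the image of
$(\kappa_1, \kappa_2, \ldots)$ would be a finitely generated abelian group. But by
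Lemma \ref{le:kappawild} this image contains a free abelian group of infinite
rank.

\hfill $\square$

Theorems \ref{th:odd} and \ref{th:wild} together settle the tame generators
problem.

\begin{cor}
\label{cor:final}
Let $A$ be a subring of $\mathbb{Q}$ and let $n \ge 2$. All automorphisms of the
free $A$-group of rank $n$ are tame if and only if $1/2 \notin A$.
\end{cor}

\end{document}
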